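\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ed}{\mathrm{d}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Note on the Direct Construction of Coulomb Frames along Sobolev Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Appolloni and Sharp: in any dimension, a Sobolev map from a ball to a Grassmannian, with gradient small in the scale-invariant Morrey norm, has a Coulomb frame controlled in the same norm. The frame comes from a linear ODE in the mollification parameter, and the Coulomb condition from Schauder's fixed point theorem. We use no gauge-fixing theorem, continuity method, div-curl estimate or Hardy--BMO duality.
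\end{abstract}

\section{Introduction}

Coulomb frames have been a basic tool in the regularity theory of harmonic maps since the work of H\'elein \cite{H02} on surfaces and of Bethuel \cite{B93} in higher dimensions. Once a finite-energy frame is available, a Coulomb frame can be found by minimising energy. It is harder to produce a first frame, and to control the Coulomb frame on every scale. On the unit ball $B=B_1^m\subset\R^m$ such control is measured by the Morrey norm
\[
\|f\|_{M}=\|f\|_{M^{2,m-2}(B)}:=\sup_{x\in B,\ r>0}\Big(r^{2-m}\int_{B_r(x)\cap B}|f|^2\Big)^{1/2}.
\]

For $m=2$, H\'elein \cite[Lemma 5.1.4]{H02} constructed controlled frames along Grassmannian-valued maps of small energy. Appolloni and Sharp \cite{AS26} extended this to all $m$, and theirs is the only proof of the general case that we know. It has two substantial inputs. The first is the Morrey-space Coulomb gauge of Rivi\`ere--Struwe \cite[Lemma 3.1]{RS08}, which rests on Uhlenbeck's continuity method \cite{U82}; see \cite{MR03,TT04,GZ17} for related gauge theorems. The second is the div-curl theorem of \cite{CLMS93} together with Hardy--BMO duality \cite{FS72}, used to show that this gauge respects the given subbundle. Some shortcuts are known. The duality can often be replaced by an inequality of Chanillo \cite{C91}, and Schikorra \cite{S10} obtains a Coulomb gauge by minimisation. As he points out, however, minimisation gives an $L^2$ bound and no evident Morrey bound. In this note we construct the frame directly and need neither input.

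\subsection{Coulomb frames along Sobolev maps}

Let $\cN^n\subset\R^d$ be a $C^2$ submanifold, let $\T(z)$ be the orthogonal projection onto $\T_z\cN$, and let $\A(X,Y)=(D_XY)^\perp$ be the second fundamental form. For a tangent vector $X$, write $\A_X$ for the $d\times d$ matrix $v\mapsto\A(X,\T v)$. Rivi\`ere's connection form \cite{R07} along $u\in W^{1,2}(B,\cN)$ is
\begin{equation}\label{eq:om}
\om=\A_{\ed u}^T-\A_{\ed u},\qquad\text{that is,}\qquad \om^i_j=-\big(\A^i_{jk}(u)-\A^j_{ik}(u)\big)\ed u^k .
\end{equation}
We take $\cN$ to be a closed subset of $\R^d$ or, more generally, $\T\circ u$ to be weakly differentiable; see Remark \ref{rmk:closed}. The following is \cite[Theorem 1.1]{AS26}.

\begin{theorem}\label{main}
There are $\eps>0$ and $C<\infty$, depending only on $m$ and $d$, with the following property. If $u\in W^{1,2}(B,\cN)$ and $\|\om\|_M<\eps$, then there are $e_1,\dots,e_n$ and $\nu_{n+1},\dots,\nu_d$ in $W^{1,2}(B,\R^d)$ which, at almost every $x$, are orthonormal bases of the tangent and normal spaces of $\cN$ at $u(x)$. For all admissible $i,j$ they satisfy
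\begin{equation}\label{eq:concl}
\ed^*(e_i\cdot\ed e_j)=0,\qquad \ed^*(\nu_i\cdot\ed\nu_j)=0,\qquad \|\ed e_i\|_M+\|\ed\nu_j\|_M\le C\|\om\|_M .
\end{equation}
\end{theorem}

\begin{remark}\label{rmk:closed}
Neither compactness of $\cN$ nor a bound on $\A$ is assumed. Weak differentiability of $\T\circ u$ is also used in \cite{AS26}, and it is necessary, since the conclusion gives $\T\circ u=\sum_i e_ie_i^T$. We check below that it is automatic when $\cN$ is a closed subset. Otherwise it can fail: for $\cN=\{(s,|s|):s\neq0\}$ and $u(x)=(x_1,|x_1|)$ we have $\om=0$, but $\T\circ u$ jumps.
\end{remark}

As in \cite{AS26}, the theorem follows from a statement about projections, which is Theorem 1.5 there. We identify the Grassmannian $G(n,d)$ with the compact manifold of orthogonal projections of rank $n$ on $\R^d$.

\begin{theorem}\label{thm:gen}
There are $\eps>0$ and $C<\infty$, depending only on $m$ and $d$, with the following property. Let $\Pi\in W^{1,2}(B,G(n,d))$ and put $\om=\Pi\,\ed\Pi-\ed\Pi\,\Pi$. If $\|\om\|_M<\eps$, then there are $e_1,\dots,e_n$ and $\nu_{n+1},\dots,\nu_d$ in $W^{1,2}(B,\R^d)$ which satisfy \eqref{eq:concl} and are almost everywhere orthonormal bases of the range and the kernel of $\Pi$, respectively.
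\end{theorem}

\begin{remark}
We do not track the value of $\eps$, for which \cite[Remark 1.6]{AS26} gives an explicit choice when $m=2$. The second part of \cite{AS26}, on harmonic maps into homogeneous targets, is independent of these theorems and is not discussed here.
\end{remark}

\paragraph{Outline of the Proof of Theorem \ref{thm:gen}}
Mollify $\Pi$ at scale $t$ and project back to $G(n,d)$. This gives smooth maps $p_t$ which run from a constant at $t=1$ to $\Pi$ at $t=0$. Take an $\so(n)$-valued function $w$, with mollifications $w_t$. We transport a constant frame along $p_t$ while rotating it with angular velocity $\partial_tw_t$. The main estimate says that the resulting frame $E_t$ satisfies
\[
E_t^T\ed E_t=\ed w_t+\text{(an error of quadratic size in the Morrey norm)},
\]
uniformly in $t$. Schauder's theorem then provides a $w$ for which $\ed w$ cancels the gradient part of the error, and we let $t\to0$.

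Several of these devices are borrowed. Mollifying and projecting goes back to Schoen--Uhlenbeck \cite{SU83}, see also \cite{BN95}, and the transport equation for a family of projections is Kato's \cite{K50}. Transporting a frame along a smoothing parameter, and recovering its connection form by integrating curvature, is the idea of Tao's caloric gauge \cite{T04}. Exponentiating a Lie-algebra-valued function one scale at a time is used to build approximate gauges for wave equations, for instance by Krieger--Tataru \cite{KT17}. The integral over scales is estimated as in Hedberg \cite{He72}. Tao--Tian \cite{TT04} write the Coulomb condition as a fixed point problem for a gauge $\exp(w)$, as one step of a continuity argument. Our observation is that, with the ODE in place of $\exp(w)$, the fixed point argument closes directly in the critical norm and produces the frame at the same time.

\section{Proof of Theorems \ref{main} and \ref{thm:gen}}

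Matrices carry the Hilbert--Schmidt norm, $C$ denotes constants depending only on $m$ and $d$, and a dot means $\partial_t$.

\begin{remark}\label{rmk:proj}
If $p$ takes values in $G(n,d)$ and $p'$ is any first derivative of $p$, then $p^2=p$ gives
\begin{equation}\label{eq:proj}
p'=p'p+pp',\qquad pp'p=0 .
\end{equation}
In particular $\Pi\,\ed\Pi-\ed\Pi\,\Pi=(2\Pi-\Id)\,\ed\Pi$. Since $2\Pi-\Id$ is orthogonal, $|\om|=|\ed\Pi|$.
\end{remark}

Fix $\Pi$ as in Theorem \ref{thm:gen} and set $\kappa:=\|\ed\Pi\|_M=\|\om\|_M<\eps\le1$. If $m=1$, finiteness of $\kappa$ forces $\Pi$ to be constant, so we assume $m\ge2$.

We use two classical operators. For $f\in L^2(B)$, extended by zero, let
$\cM f(x)=\sup_{r>0}r^{-m}\int_{B_r(x)}|f|$ be the maximal function. By Cauchy--Schwarz,
\begin{equation}\label{eq:avg}
r^{-m}\int_{B_r(x)}|f|\le C\min\{\cM f(x),\ \|f\|_M/r\}\qquad(x\in B,\ r>0).
\end{equation}
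For a one-form $f\in L^2(B)$, let $Sf$ be $\sum_k\partial_k\Gamma*f_k$ minus its mean over $B$, where $\Gamma$ is the fundamental solution of $\Delta$. By Plancherel's theorem $S:L^2(B)\to W^{1,2}(B)$ is bounded, and $\Delta Sf=\operatorname{div}f$. Both operators respect the Morrey norm \cite{CF87,P66}:
\begin{equation}\label{eq:morrey}
\|\cM f\|_M\le C\|f\|_M,\qquad \|\ed Sf\|_M\le C\|f\|_M .
\end{equation}
The short proof is recalled in the Appendix.

\paragraph{Mollification.}
Fix $0\le\phi\in C_c^\infty(B)$ with $\int\phi=1$. For $v\in W^{1,2}(B)$, $x\in\overline B$ and $0<t\le1$, put
\[
v_t(x)=\int_B\phi(y)\,v\big((1-t)x+ty\big)\,dy=t^{-m}\int_B\phi\Big(\frac{z-(1-t)x}{t}\Big)v(z)\,dz .
\]
This is an average over the ball $D=B_t((1-t)x)\subset B\cap B_{2t}(x)$. It is smooth on $\overline B\times(0,1]$, the function $v_1$ is constant, and $v_t\to v$ at Lebesgue points as $t\to0$. Differentiating the first integral and using \eqref{eq:avg}, we find
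\begin{equation}\label{eq:moll}
|\ed v_t|+|\dot v_t|\le Ct^{-m}\int_D|\ed v|\le C\min\{\cM(\ed v),\ \|\ed v\|_M/t\}.
\end{equation}
Since $\Pi$ takes values in $G(n,d)$, Poincar\'e's inequality and \eqref{eq:avg} give
\[
\operatorname{dist}\big(\Pi_t(x),G(n,d)\big)\le\frac1{|D|}\int_D|\Pi(z)-\Pi_t(x)|\,dz\le Ct^{1-m}\int_D|\ed\Pi|\le C\kappa .
\]
So for small $\eps$, the values of $\Pi_t$ lie in a fixed neighbourhood of $G(n,d)$ on which the nearest point projection $\pi$ is smooth with bounded derivative. Set $p_t=\pi\circ\Pi_t$. Then $p_1$ is constant and $p_t\to\Pi$ almost everywhere as $t\to0$.

\paragraph{The frames.}
Our frames are parametrised by the set
\[
K=\Big\{w\in W^{1,2}(B,\so(n)):\ \int_Bw=0,\quad\|\ed w\|_M\le\kappa\Big\}.
\]
For $w\in K$ put $g=\cM(\ed\Pi)+\cM(\ed w)$. By \eqref{eq:moll} and \eqref{eq:morrey},
\begin{equation}\label{eq:g}
|\ed p_t|+|\dot p_t|+|\ed w_t|+|\dot w_t|\le C\min\{g,\kappa/t\},\qquad \|g\|_{L^2(B)}\le\|g\|_M\le C\kappa .
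\end{equation}
Fix a constant $d\times n$ matrix $E_1$ whose columns are an orthonormal basis of the range of $p_1$. For each $x\in\overline B$, solve the linear ODE
\begin{equation}\label{eq:ode}
\dot E_t=[\dot p_t,p_t]\,E_t+E_t\,\dot w_t
\end{equation}
backwards from the value $E_1$ at $t=1$. The solution is smooth on $\overline B\times(0,1]$, because the coefficients are.

\begin{lemma}\label{lem:key}
For all $w\in K$ and $t\in(0,1]$ we have $E_tE_t^T=p_t$ and $E_t^TE_t=\Id$. Moreover, the $\so(n)$-valued one-form $c_t=c_t(w):=\ed w_t-E_t^T\ed E_t$ and the frame $E_t$ satisfy
\[
\|c_t\|_M\le C\kappa^2,\qquad\|\ed E_t\|_M\le C\kappa .
\]
\end{lemma}

\begin{proof}
We drop the subscript $t$, so that in this proof $w$ stands for $w_t$. As $[\dot p,p]$ and $\dot w$ are antisymmetric, $EE^T$ solves the linear equation $\dot X=[[\dot p,p],X]$. By \eqref{eq:proj} so does $p$. The two agree at $t=1$, hence $EE^T=p$. The symmetric $n\times n$ matrix $E^TE$ has the same non-zero eigenvalues as $EE^T$, with multiplicity, so it is the identity.

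Thus $pE=E$, the form $a:=E^T\ed E$ is antisymmetric, and \eqref{eq:proj} gives $E^T\dot pE=0=E^T\ed p\,E$. From \eqref{eq:ode}, and by differentiating $E=pE$, we obtain
\begin{equation}\label{eq:dE}
\dot E=\dot p\,E+E\dot w,\qquad \ed E=\ed p\,E+Ea .
\end{equation}
In particular $E^T\dot E=\dot w$ and $\dot E^T\ed E=E^T\dot p\,\ed p\,E-\dot wa$. Therefore
\[
\dot c=\ed(E^T\dot E)-\partial_t(E^T\ed E)=\ed E^T\dot E-\dot E^T\ed E=E^T[\ed p,\dot p]E+[\dot w,a].
\]
Substituting $a=\ed w-c$, this becomes
\[
\dot c=[c,\dot w]+[\dot w,\ed w]+E^T[\ed p,\dot p]E .
\]
The term $[c,\dot w]$ is orthogonal to $c$, because $\dot w$ is antisymmetric. So only the last two terms change $|c|$. Also $c=0$ at $t=1$, since $E_1$ and $w_1$ are constant. Integrating and using \eqref{eq:g},
\begin{equation}\label{eq:hedberg}
|c_t|\le C\int_t^1\big(|\dot w_s||\ed w_s|+|\dot p_s||\ed p_s|\big)\,ds\le C\int_0^\infty\min\{g,\kappa/s\}^2\,ds\le C\kappa g .
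\end{equation}
Indeed the last integral equals $2\kappa g$, as one sees by splitting it at $s=\kappa/g$. Now \eqref{eq:dE} gives $|\ed E_t|\le|\ed p_t|+|\ed w_t|+|c_t|\le Cg$. Both estimates follow from $\|g\|_M\le C\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
The set $K$ is non-empty and convex. It is compact in $L^2(B)$ by Rellich's theorem, since it is bounded in $W^{1,2}$ and $\|\cdot\|_M$ is lower semicontinuous under weak $L^2$ convergence. Fix $t\in(0,1)$ and define, with $S$ acting entrywise,
\[
\Phi(w)=S\big(c_t(w)\big)\qquad(w\in K).
\]
By \eqref{eq:morrey} and Lemma \ref{lem:key}, $\|\ed\Phi(w)\|_M\le C\kappa^2\le\kappa$ once $\eps=\eps(m,d)$ is small. Hence $\Phi$ maps $K$ to itself.

The map $\Phi$ is continuous in $L^2$. Indeed, if a sequence in $K$ converges in $L^2$, its mollifications converge with all derivatives on $\overline B\times[t,1]$. The corresponding solutions $E_t$ of \eqref{eq:ode} then converge in $C^1(\overline B)$, so the forms $c_t$ converge uniformly.

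Schauder's theorem states that a continuous self-map of a non-empty compact convex subset of a Banach space has a fixed point \cite[Theorem 11.1]{GT01}. So there is $w\in K$, depending on $t$, with $w=S(c_t(w))$. For this $w$ we have $\Delta w=\operatorname{div}c_t$, that is,
\begin{equation}\label{eq:almost}
\operatorname{div}(E_t^T\ed E_t)=\Delta(w_t-w)\qquad\text{in }\mathcal D'(B).
\end{equation}
By \eqref{eq:g}, $|w_t-w|\le\int_0^t|\dot w_s|\,ds\le Ctg$ almost everywhere, and so $\|w_t-w\|_{L^2}\le Ct\kappa$. This bound is uniform over $K$. The right side of \eqref{eq:almost} therefore tends to zero in distributions as $t\to0$.

The frames $E_t$ chosen in this way are uniformly bounded and satisfy $\|\ed E_t\|_M\le C\kappa$. Along a sequence $t\to0$ they converge to some $E$ weakly in $W^{1,2}$, strongly in $L^2$ and almost everywhere. Then $E_t^T\ed E_t\to E^T\ed E$ in distributions, and we conclude that
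\[
E^TE=\Id,\qquad EE^T=\Pi,\qquad \ed^*(E^T\ed E)=0,\qquad\|\ed E\|_M\le C\kappa .
\]
The columns of $E$ are the required $e_i$. The same argument applied to $\Id-\Pi$ gives the $\nu_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Differentiating $\T Y=Y$ for a tangent field $Y$ gives $(D_X\T)Y=\A(X,Y)$. Hence $(D_X\T)\T=\A_X$ and, by transposition, $\T(D_X\T)=\A_X^T$. For $\Pi=\T\circ u$, the chain rule now identifies \eqref{eq:om} with $\Pi\,\ed\Pi-\ed\Pi\,\Pi$, as observed in \cite{AS26}. In particular $|\ed\Pi|=|\om|\in L^2$, and Theorem \ref{thm:gen} applies.

It remains to see that $\Pi$ is weakly differentiable when $\cN$ is a closed subset. On almost every line parallel to a coordinate axis, $u$ is absolutely continuous and so takes all its values in $\cN$. As $\T$ is $C^1$, the map $\Pi$ is locally absolutely continuous on these lines and the computation above holds along them. Its partial derivatives are thus bounded by $|\om|$, and $\Pi\in W^{1,2}$.
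\end{proof}

\begin{remark}
The fixed point is needed only for the Coulomb condition. Taking $w=0$ in Lemma \ref{lem:key} and letting $t\to0$ already trivialises both bundles, with the Morrey estimate in \eqref{eq:concl}.
\end{remark}

\appendix
\section{Proof of \eqref{eq:morrey}}

Let $Lf$ denote either $\cM f$ or $|\ed Sf|$. In both cases $L$ is sublinear and bounded on $L^2(B)$, by the Hardy--Littlewood maximal theorem and by Plancherel's theorem respectively. In both cases
\[
Lf(y)\le C\int|y-z|^{-m}|f(z)|\,dz\qquad\text{for }y\notin\operatorname{supp}f .
\]
Given $x\in B$ and $r>0$, write $f=f'+f''$ with $f'=f\mathbf 1_{B_{2r}(x)}$. Then
\[
\int_B|Lf'|^2\le C\int_{B_{2r}(x)}|f|^2\le Cr^{m-2}\|f\|_M^2 .
\]
For $y\in B_r(x)\cap B$, summing over dyadic annuli and using \eqref{eq:avg} gives
\[
Lf''(y)\le C\sum_{k\ge2}(2^kr)^{-m}\int_{B_{2^kr}(x)}|f|\le C\|f\|_M/r .
\]
Together these yield $\int_{B_r(x)\cap B}|Lf|^2\le Cr^{m-2}\|f\|_M^2$. \qed

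\end{document}
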